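\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Teich}{\operatorname{\mathsf{Teich}}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Pos}{\operatorname{Pos}}
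\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\ $\blacksquare$}

\begin{document}

\begin{center}
{\Large\bf Real analytic triviality of MBM loci\\[2mm]
without non-projective contractions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Amerik and Verbitsky proved that the MBM locus of a face of the
K\"ahler cone of a hyperk\"ahler manifold keeps its embedded real
analytic type as long as the face persists, provided that the face has
dimension at least three. We give a simpler proof, which uses neither
the deformation theory of singular symplectic varieties nor Ratner's
theorem, and contracts only projective manifolds. The complex
structures where local triviality fails form a monodromy invariant
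analytic set. A Moser-type argument shows that those of them where the
face persists are non-projective, and therefore isolated in this set.
Margulis' non-divergence lemma excludes such isolated points.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Faces of the K\"ahler cone and Teichm\"uller spaces}

In this paper $M$ is a compact hyperk\"ahler manifold of maximal
holonomy and complex dimension $2n$. Its Beauville-Bogomolov-Fujiki
form $q$ identifies $H_2(M,\Q)$ with $H^2(M,\Q)$. We fix a connected
component $\Teich$ of the Teichm\"uller space and put $X_I=(M,I)$.
Everything below depends only on $X_I$ and its marking, so, as in
\cite{AV3}, we treat $\Teich$ as a component of the marked moduli space.

Let $F$ be a face of the K\"ahler cone of some $X_{I_0}$, meeting the
positive cone. Let $z_1,\dots,z_r$ be rational classes orthogonal to
the walls through $F$, so that near an interior point of $F$ the
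K\"ahler cone is given by $q(z_i,\cdot)>0$. They span a negative
definite subspace $N\subset H^2(M,\Q)$. The complex structures in which
$N$ has type $(1,1)$ form a submanifold $\Teich_N\subset\Teich$. For
$I\in\Teich_N$ we set
\[
V=N^\bot\subset H^2(M,\R),\qquad H_I=V\cap H^{1,1}(X_I),\qquad
F_I=H_I\cap\overline{\Kah(X_I)},
\]
and denote by $F_I^\circ$ the interior of $F_I$ in $H_I$. The space
$H_I$ has signature $(1,\dim F-1)$.

\begin{definition}
{\bf The Teichm\"uller space of the face} $F$ is the set $\Teich_F$ of
all $I\in\Teich_N$ such that $F_I^\circ\neq\emptyset$ and the $z_i$ are
positive on $\Kah(X_I)$.\footnote{This is the space of
\cite[Subsection 4.2]{AV3}. If more than $\dim N$ walls pass through
$F$, we list all of them, in accordance with the assertion there that
$\Teich_F$ is generically Hausdorff. The signs of the $z_i$ serve only
to single out a connected component of $\Teich_N$.}
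When $F$ is a wall and $z=z_1$, this space is denoted $\Teich_z^{\min}$.
\end{definition}

\subsection{MBM loci and birational contractions}

\begin{definition}
A rational curve is {\bf minimal} if every component of the space of
its deformations, as a rational curve, has dimension $2n-2$. For
$I\in\Teich_F$, {\bf the full MBM locus} $Z_I\subset X_I$ is the union
of the minimal rational curves with class in $N$ and of their
degenerations.\footnote{Definition 1.5 of \cite{AV3} also asks the
classes of these curves to be MBM. This is automatic for a minimal
curve of negative square \cite[Corollary 4.8 and Section 5]{AV1}.}
\end{definition}

Amerik and Verbitsky \cite{AV3} study $Z_I$ by contracting it. On a
projective $X_I$ this is done by the base point free theorem. The
deformation theory of singular symplectic varieties, due to Namikawa
and to Bakker and Lehn \cite{BL}, extends the contraction to nearby
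complex structures and shows that the contracted family is locally
trivial. The remaining complex structures are reached through the
classification of monodromy orbit closures \cite{V2}, which rests on
Ratner's theorem. Finally, vector fields are lifted from the contracted
family by the extension theorem of Kebekus and Schnell, and glued by
Cartan's Theorem B.

The same passage to non-projective manifolds underlies the later papers
\cite{ASV,P}. Another source of contractions is the recent
transcendental base point free theorem of Hacon and Xie \cite{HX},
which is part of the K\"ahler minimal model program.

\subsection{Main result of this paper}

We give a new proof of the main theorem of \cite{AV3} (Theorem 1.8
there).

\begin{theorem}\label{main}
Assume that $\dim F\geq 3$. Then for all $I,I'\in\Teich_F$ there is a
real analytic isomorphism $h:X_I\to X_{I'}$ with $h(Z_I)=Z_{I'}$. In
particular, this holds for all $I,I'\in\Teich_z^{\min}$ when $z$ is an
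MBM class and $b_2(M)>5$.
\end{theorem}

The last sentence is the case of a wall, which has dimension $b_2(M)-3$.

The idea is to work with the set $\Sigma\subset\Teich_N$ over which
vector fields on the base fail to lift, locally in the total space, to
holomorphic vector fields tangent to the loci of rational curves. This
set is complex analytic for formal reasons (Section \ref{s-fields}). In
Section \ref{s-proj} we show that every holomorphic disc through a
point of $\Teich_F$ contains projective points outside $\Sigma$. Hence
a point of $\Sigma\cap\Teich_F$ would be isolated in $\Sigma$. To
exclude it, there is no need to know the closure of its monodromy
orbit: one accumulation point is enough. Margulis' non-divergence lemma
\cite{Mg}, an elementary result in the geometry of numbers, provides
such a point (Section \ref{s-orbits}).

Thus the results of Namikawa, Bakker-Lehn, Kebekus-Schnell, Ratner and
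Hacon-Xie are not used. Nor is the boundedness of squares of MBM
classes, whose proof also depends on Ratner theory. We use the standard
facts recalled in Section \ref{s-hk}, classical complex analytic and
projective geometry, and Margulis' lemma.

Several steps adapt known ideas. The gluing by Theorem B comes from
\cite[Section 5]{AV3}, and invariant analytic sets are played against
large orbits in \cite[Section 6]{AV3}. Proposition \ref{moser} is a
form of the holomorphic Moser lemma of Kaledin-Verbitsky \cite{KV} and
Soldatenkov-Verbitsky \cite{SV}; the latter paper applies it to centers
contracted to a point. Step 1 of Proposition \ref{dense} is the usual
argument for the density of projective fibers (cf. \cite{O1}).
Unipotent orbits in the round part of the K\"ahler cone appear in the
erratum to \cite{V2}, and Step 3 of Proposition \ref{orbit} relies on
familiar properties of Hodge isometries of non-projective manifolds
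(cf. \cite{O2}). What is new here is the reduction to isolated points
and their exclusion by non-divergence.

\section{Hyperk\"ahler manifolds}\label{s-hk}

\subsection{The K\"ahler cone, periods and monodromy}

The {\bf positive cone} $\Pos(X)$ is the component of
$\{x\in H^{1,1}(X,\R)\mid q(x)>0\}$ which contains the K\"ahler classes.
Curves are compact and irreducible.

\begin{theorem}[Huybrechts \cite{H1,H2}, Boucksom \cite{Bo}]\label{cone}
A hyperk\"ahler manifold $X$ is projective if and only if $\Pos(X)$
contains a rational class, and every such class is big. A class in
$\Pos(X)$ is K\"ahler if and only if it has positive degree on all
curves.
\end{theorem}

Let $P_I\subset H^2(M,\R)$ be the oriented positive plane spanned by
the real and imaginary parts of the symplectic form of $X_I$. Let $\cK$
be the space of pairs $(I,\omega)$ with $I\in\Teich$ and
$\omega\in\Kah(X_I)$. Consider also the pairs $(P,\omega)$, where $P$
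is an oriented positive plane and $\omega\in P^\bot$ has positive
square. They form a manifold with two components, and one of these,
denoted $\cP$, contains all $(P_I,\omega)$ with $(I,\omega)\in\cK$. We
use the Torelli theorem in the following form.

\begin{theorem}[\cite{V1,H1}; see {\cite[Theorem 4.9]{AV2}}]\label{torelli}
The map $\cK\to\cP$, $(I,\omega)\mapsto(P_I,\omega)$, is an open
embedding. Its image contains every $(P,\omega)$ such that no non-zero
rational class is orthogonal to both $P$ and $\omega$.
\end{theorem}

The monodromy group acts on $\Teich$ by changing the marking, and has
finite index in $O(H^2(M,\Z))$ by \cite{V1}. Let $\Gamma$ be its
subgroup acting trivially on $N$. Then $\Gamma$ acts on $\Teich_N$, and
has finite index in $O(\Lambda)$, where $\Lambda=V\cap H^2(M,\Z)$.

\subsection{Supporting classes}

\begin{remark}\label{face}
Let $\alpha\in F_I^\circ$. If an effective 1-cycle on $X_I$ has
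non-positive $\alpha$-degree, then all its components have classes in
$N$. Indeed, each component defines a linear form which is non-negative
on $F_I$ and zero at an interior point, hence zero on $H_I$.
\end{remark}

\begin{definition}
Let $I\in\Teich_N$. A {\bf supporting class} on $X_I$ is a rational
class $\lambda\in H_I\cap\Pos(X_I)$ such that $\lambda\cdot C>0$ for
every curve $C$ with $[C]\notin N$.
\end{definition}

If $\lambda$ is supporting, then $X_I$ is projective and $\lambda$ is
nef and big. By the base point free theorem \cite[Theorem 3.3]{KM2}, a
multiple of $\lambda$ defines a birational morphism $f:X_I\to Y$ onto a
normal projective variety. It contracts exactly the curves with class
in $N$.

\begin{remark}\label{projective}
If $I\in\Teich_F$ is projective, then $X_I$ has a supporting class.
Indeed, let $S$ be the real span of the rational $(1,1)$-classes. The
orthogonal projection $H_I\to H_I\cap S$ preserves degrees on curves,
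and it preserves the positive cone because its kernel is negative
definite. The image of $F_I^\circ$ is open, and any rational class in
it is supporting by Remark \ref{face}.
\end{remark}

\section{Vector fields and real analytic geometry}\label{s-fields}

A {\bf rational cycle} is an effective 1-cycle with connected support
whose components are rational curves. For $\beta\in N$ and
$I\in\Teich_N$, let $Z_{\beta,I}\subset X_I$ be the union of the
rational cycles of class $\beta$.

From now on, $\pi:\cX\to B$ denotes the Kuranishi family restricted to
a small ball $B\subset\Teich_N$. The effective cycles of class $\beta$
in its fibers have locally bounded volume, so they form a complex space
which is proper over $B$ (\cite{Ba,F}). Rational cycles form a closed
analytic subset of this space: the condition passes to limits, and in
any irreducible family of cycles, connectedness and the genera of the
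components are constant on a dense Zariski open set. By Remmert's
theorem, $\cZ_\beta=\bigcup_{I\in B}Z_{\beta,I}$ is a closed analytic
subset of $\cX$. We give it the reduced structure.

\begin{definition}
For a finite set $A\subset N$, let $\cT_A\subset T\cX$ be the coherent
sheaf of holomorphic vector fields which preserve the ideals of all
$\cZ_\beta$, $\beta\in A$. {\bf The degeneracy set}
$\Sigma_A\subset\Teich_N$ consists of those $I$ for which
$d\pi:\cT_A\to\pi^*TB$ fails to be surjective at some point of $X_I$.
\end{definition}

Locally $\Sigma_A$ is the image of the support of a coherent sheaf
under the proper map $\pi$. Hence it is a closed analytic subset of
$\Teich_N$. It is $\Gamma$-invariant, because $\Gamma$ changes only the
marking and fixes $A$ pointwise.

\begin{proposition}\label{flow}
Suppose that $I,I'\notin\Sigma_A$ lie in the same connected component
of $\Teich_N$. Then there is a real analytic isomorphism
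$X_I\to X_{I'}$ taking $Z_{\beta,I}$ onto $Z_{\beta,I'}$ for all
$\beta\in A$.
\end{proposition}

\pf A proper analytic subset does not disconnect a complex manifold, so
we may assume that $I,I'$ lie in a ball $B$ disjoint from $\Sigma_A$.
The diagonal of $\cX\times\overline{\cX}$ has a Stein neighbourhood
\cite{G}. Pull the surjection $\cT_A\to\pi^*TB$ back to it by the first
projection, apply Theorem B, and restrict to the diagonal. This lifts
any constant $(1,0)$-field on $B$ to a real analytic $(1,0)$-field $v$
on $\cX$, which is locally a combination of sections of $\cT_A$ with
real analytic coefficients.

If $g_1,\dots,g_p$ are local generators of the ideal of $\cZ_\beta$,
then $(v+\bar v)g_i=vg_i=\sum_j c_{ij}g_j$ with real analytic $c_{ij}$.
The $g_i$ thus satisfy a linear differential system along the
trajectories of $v+\bar v$, and the flow preserves $\cZ_\beta$. This
flow is real analytic, and since $\pi$ is proper, it exists as long as
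its projection stays in $B$. It remains to choose the constant field
which moves $I$ to $I'$.\epf

\section{Projective complex structures}\label{s-proj}

\subsection{A holomorphic connection near a contracted fiber}

\begin{proposition}\label{moser}
If $X=X_I$ has a supporting class, then $I\notin\Sigma_A$ for every
finite $A\subset N$.
\end{proposition}

\pstep Let $f:X\to Y$ be the contraction, $E=f^{-1}(y)$ any of its
fibers, and let $B$ be centered at $I$. We write $H^i(E,\cdot)$ for the
cohomology of the topological restriction of a sheaf to $E$, so that
sections are germs along $E$. As $K_X$ is trivial, the
Grauert-Riemenschneider theorem gives
$H^i(E,\cO_X)=(R^if_*\cO_X)_y=0$ for $i>0$. We deduce that
\begin{equation}\label{vanish}
H^1(E,\cO_\cX)=0,\qquad\text{and}\qquad V\to H^2(E,\R)\ \text{ is zero}.
\end{equation}

A morphism $f:X\to Y$ of compact complex spaces with $f_*\cO_X=\cO_Y$
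and $R^1f_*\cO_X=0$ extends to any small deformation of $X$
\cite[Proposition 11.4]{KM1}. After shrinking $B$, we get a proper map
$\cX\to\cY$ over $B$ extending $f$. Let $t_1,\dots,t_m$ be coordinates
on $B$, and $R_j=H^1(E,\cO_\cX/(t_1,\dots,t_j))$. These are finite
$\cO_{\cY,y}$-modules by Grauert's direct image theorem. Since $R_m=0$
and $R_{j-1}/t_jR_{j-1}\subset R_j$, Nakayama's lemma gives $R_0=0$.

Now let $x\in\Lambda$. Since $H^2(E,\cO_X)=0$, the exponential sequence
shows that $x|_E$ is the Chern class of a line bundle on the projective
scheme $E$. All curves in $E$ have classes in $N$, so this bundle is
numerically trivial. Some power of it is then algebraically equivalent
to zero \cite[Corollary 1.4.38]{L}, and $x|_E$ is torsion. This proves
\eqref{vanish}.

\step{2} Let $\Omega\in H^0(\cX,\Omega^2_{\cX/B})$ be a relative
symplectic form. Along $E$, the relative de Rham complex resolves the
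constant sheaf $\cO_{B,I}$. The class of $\Omega$ in
$H^2(E,\CC)\otimes\cO_{B,I}$ is the germ of $t\mapsto[\Omega_t]|_E$. It
vanishes by \eqref{vanish}, because $[\Omega_t]\in V\otimes\CC$ for all
$t\in B$.

In other words, if we write locally $\Omega=d_{\cX/B}\theta_i$ and
$\theta_i-\theta_j=d_{\cX/B}g_{ij}$, the functions $g_{ij}$ can be
chosen to form a cocycle. By \eqref{vanish}, $g_{ij}=g_i-g_j$. The
forms $\theta_i-d_{\cX/B}g_i$ glue to a relative 1-form $\theta$ near
$E$, with $d_{\cX/B}\theta=\Omega$. The kernel of
$\Omega^1_\cX\to\Omega^1_{\cX/B}$ is a trivial bundle, so by
\eqref{vanish} again, $\theta$ lifts to an absolute holomorphic 1-form
$\tilde\theta$ on a neighbourhood $U\subset\cX$ of $E$.

The 2-form $d\tilde\theta$ is non-degenerate on the fibers of $\pi$.
The $d\tilde\theta$-orthogonal complement to the fibers is therefore a
holomorphic Ehresmann connection on $U$. In particular, each
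$\partial/\partial t_j$ lifts to a holomorphic vector field $v_j$ on $U$.

\step{3} There is a neighbourhood $U'\subset U$ of $E$ such that every
rational cycle with class in $A$ which meets $U'$ is contained in $U$.
Otherwise, by properness, some connected cycle in $X$ with class in $A$
would meet $E$ without being contained in $U$. But such a cycle is
contracted by $f$, so it lies in $E$.

Thus any point of $\cZ_\beta\cap U'$, $\beta\in A$, lies on a rational
cycle $C\subset U$ of class $\beta$. For small time, the flow of $v_j$
is defined near $C$, is holomorphic, and maps fibers of $\pi$ to
fibers. It takes $C$ to rational cycles of class $\beta$, so our point
stays in $\cZ_\beta$. Hence $v_j|_{U'}$ is a section of $\cT_A$. As $E$
was arbitrary, $\cT_A\to\pi^*TB$ is surjective along $X$.\epf

\subsection{Supporting classes on holomorphic discs}

\begin{proposition}\label{dense}
Every non-constant holomorphic disc in $\Teich_N$ through a point
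$I\in\Teich_F$ contains a complex structure which has a supporting class.
\end{proposition}

\pstep Let $\sigma(t)\in V\otimes\CC$ be the class of the symplectic
form along the disc, chosen to be holomorphic in $t$, with $t=0$
corresponding to $I$. For $\alpha\in F_I^\circ$, the function
$q(\alpha,\sigma(t))$ vanishes at $0$. We can choose $\alpha$ so that
it is not identically zero. Otherwise $\sigma(t)$ would stay in
$P_I\otimes\CC$, which contains only two isotropic lines, and the disc
would be constant by local Torelli.

Take rational classes $\lambda_k\in V$ converging to $\alpha$. By
Hurwitz's theorem, for large $k$ there are $t_k\to0$ with
$q(\lambda_k,\sigma(t_k))=0$. Then $\lambda_k$ lies in the positive
cone of the corresponding manifold $X_k$. We show that it is supporting
for large $k$.

\step{2} Write a K\"ahler class on $X_I$ as $a+\ell_0$, with $a\in H_I$
and $\ell_0\in N_\R$. For small $\epsilon>0$ the class
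$\alpha+\epsilon\ell_0=(\alpha-\epsilon a)+\epsilon(a+\ell_0)$ is
K\"ahler. So there is a rational $\ell\in N$ such that $\alpha+\ell$ is
K\"ahler. By Kodaira-Spencer stability, for large $k$ the class
$L_k=\lambda_k+\ell$ is ample on $X_k$, and the $L_k$ are represented
by K\"ahler forms converging to a K\"ahler form on $X_I$.

The class $\lambda_k-\ell$ has the same square as $L_k$ and also lies
in $\Pos(X_k)$. By Theorem \ref{cone} it is the class of an effective
$\Q$-divisor $D_k$. The volumes $D_k\cdot L_k^{2n-1}$ are bounded. By
Lelong's inequality, the multiplicities of all $D_k$ at all points are
therefore less than some integer $c$, and the pairs $(X_k,D_k/c)$ are
klt \cite[Proposition 9.5.13]{L}. The cone theorem
\cite[Theorem 3.7]{KM2} now says that $\NE(X_k)$ is generated by its
$D_k$-non-negative part and by curves $C$ with $0<-D_k\cdot C\leq4nc$.

\step{3} Suppose that $\lambda_k$ is not supporting for infinitely many
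$k$. The class $2\lambda_k=L_k+[D_k]$ is positive on every non-zero
$D_k$-non-negative element of $\NE(X_k)$. Hence one of the curves just
described, say $C_k$, satisfies $[C_k]\notin N$ and
$\lambda_k\cdot C_k\leq0$. Its volume is
\[
L_k\cdot C_k=2\lambda_k\cdot C_k-D_k\cdot C_k\leq4nc.
\]
By Bishop's compactness theorem, a subsequence of the $C_k$ converges
to an effective cycle $C$ on $X_I$, and $[C_k]=[C]$ for large $k$ in
this subsequence. Then $\alpha\cdot C\leq0$ and $[C]\notin N$, contrary
to Remark \ref{face}.\epf

\section{Non-projective complex structures}\label{s-orbits}

\begin{theorem}[Margulis \cite{Mg}]\label{margulis}
Let $\Lambda$ be a lattice in a real vector space $V$, and $u_s$ a
unipotent one-parameter subgroup of $SL(V)$. Then $u_{-s}\Lambda$ does
not tend to infinity in the space of lattices as $s\to\infty$. That is,
there are $s_k\to\infty$ and $a_k\in SL(\Lambda)$ such that
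$a_ku_{s_k}$ converges in $SL(V)$.
\end{theorem}

\begin{remark}\label{ingamma}
In our setting, if $u_s$ preserves $q$, one can take $a_k\in\Gamma$.
Indeed, the integral forms $q\circ a_k^{-1}=q\circ(a_ku_{s_k})^{-1}$
converge, so they are eventually constant. After passing to a
subsequence, the $a_k$ lie in one left coset of $O(\Lambda)$, and even
in one left coset $a\Gamma$. Replace $a_k$ by $a^{-1}a_k$.
\end{remark}

\begin{proposition}\label{orbit}
Let $\dim F\geq3$, and let $I\in\Teich_F$ be non-projective. Then the
orbit $\Gamma I$ contains a sequence of distinct points which converges
in $\Teich_N$.
\end{proposition}

\pstep We construct a unipotent group which eventually keeps K\"ahler
classes K\"ahler. Write $P=P_I$, $H=H_I$, and let
$\Gamma_I\subset\Gamma$ be the stabilizer of $I$. The real span $S$ of
the rational $(1,1)$-classes is negative semidefinite by Theorem
\ref{cone}. If $S$ is definite, choose $\tau\in\Pos(X_I)$ orthogonal to
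$S$. Otherwise the radical of $S$ is a rational isotropic line, and we
let $\tau$ be its primitive generator in $\overline{\Pos(X_I)}$; this
vector is fixed by $\Gamma_I$. In both cases $\tau\in H$, and $\tau$
has degree zero on all curves.

All classes of the open cone $O=F_I^\circ+\R\tau\subset H$ are thus
non-negative on curves. Take $\alpha\in F_I^\circ$ not proportional to
$\tau$. The ray $\alpha-\R_{\geq0}\tau$ leaves the positive cone, so
$O$ contains a non-zero $\xi\in\partial\Pos(X_I)$. Since $\dim H\geq3$,
a proper subspace of $H$ meets the isotropic cone in a nowhere dense
set. As $\Gamma_I$ is countable, we may move $\xi$ slightly and assume
that
\begin{equation}\label{generic}
\text{if $\delta\in\Gamma_I$ and $\delta\xi\in\R\xi$, then }
\delta|_H=\pm1.
\end{equation}

Using $\dim H\geq3$ again, choose $e\in H\cap\xi^\bot$ with $q(e)=-2$.
The exponential of the nilpotent skew operator
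$x\mapsto q(x,\xi)e-q(x,e)\xi$ is
\[
u_sx=x+s\bigl(q(x,\xi)e-q(x,e)\xi\bigr)+s^2q(x,\xi)\xi.
\]
These isometries fix $P$ and $N$ pointwise and preserve $\Pos(X_I)$.
Let $\omega\in\Kah(X_I)$. Then $q(\omega,\xi)>0$, and the vector
$s^{-2}(u_s\omega-\omega)\in H$ tends to $q(\omega,\xi)\xi\in O$. For
large $s$ we get $u_s\omega\in\omega+O$, so $u_s\omega$ is K\"ahler by
Theorem \ref{cone}.

\step{2} By Theorem \ref{margulis} and Remark \ref{ingamma}, there are
$s_k\to\infty$ and $\gamma_k\in\Gamma$ such that $g_k=\gamma_ku_{s_k}$
converges to an isometry $g$ of $H^2(M,\R)$, trivial on $N$. The set
$g\Kah(X_I)$ is open in $(gP)^\bot$. We can therefore choose
$\omega\in\Kah(X_I)$ so that no non-zero rational class is orthogonal
to both $gP$ and $g\omega$. By Theorem \ref{torelli}, $(gP,g\omega)$ is
the image of a point $(I',g\omega)\in\cK$, and $I'\in\Teich_N$.

By Step 1, $(\gamma_kI,g_k\omega)\in\cK$ for large $k$. The images
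$(g_kP,g_k\omega)$ of these points converge to $(gP,g\omega)$. Since
$\cK\to\cP$ is an embedding, $\gamma_kI\to I'$.

\step{3} It remains to show that the sequence $\gamma_kI$ takes
infinitely many values. If it does not, pass to a subsequence and
multiply on the left by a fixed element of $\Gamma$, so that all
$\gamma_k\in\Gamma_I$. Then $g$ preserves $H$. From
$\gamma_k^{-1}=u_{s_k}g_k^{-1}$ we obtain
\begin{equation}\label{limit}
s_k^{-2}\gamma_k^{-1}x\longrightarrow q(x,g\xi)\,\xi
\qquad\text{for all }x\in H.
\end{equation}
In particular, some $\delta\in\Gamma_I$ is different from $\pm1$ on
$H$. We show that $\delta\xi\in\R\xi$, which contradicts
\eqref{generic}.

If $q(\tau)=0$, then $\Gamma_I$ fixes $\tau$, and pairing \eqref{limit}
with $\tau$ gives $q(\xi,\tau)=0$. Orthogonal isotropic vectors in $H$
are proportional, so $\delta\xi=\xi$.

Let $q(\tau)>0$. The group $\Gamma_I$ acts on $P$ by rotations, so the
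kernel of $\delta\gamma_k^{-1}-\gamma_k^{-1}\delta$ is a rational
subspace of $H^2(M,\R)$ containing $P$. Its orthogonal complement lies
in $S$, hence the kernel contains $\tau$. Applying \eqref{limit} to the
equality $\delta\gamma_k^{-1}\tau=\gamma_k^{-1}\delta\tau$, we find
\[
q(\tau,g\xi)\,\delta\xi=q(\delta\tau,g\xi)\,\xi.
\]
Here $q(\tau,g\xi)\neq0$, because $\tau$ is positive and $g\xi\in H$ is
isotropic.\epf

\begin{corollary}\label{empty}
If $\dim F\geq3$, then $\Sigma_A\cap\Teich_F=\emptyset$ for every
finite $A\subset N$.
\end{corollary}

\pf Let $I\in\Sigma_A\cap\Teich_F$. By Proposition \ref{moser}, no
point of $\Sigma_A$ has a supporting class. So $I$ is non-projective by
Remark \ref{projective}, and it is an isolated point of the analytic
set $\Sigma_A$ by Proposition \ref{dense}. Then all points of
$\Gamma I$ are isolated points of $\Sigma_A$. The irreducible
components of a closed analytic set form a locally finite family, and
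this contradicts Proposition \ref{orbit}.\epf

\section{Proof of Theorem \ref{main} and closing remarks}

\pstep We check that every $I\in\Teich_F$ lies in the same component of
$\Teich_N$ as $I_0$. Choose a K\"ahler class on $X_I$ whose projection
$\ell$ to $N_\R$ is not orthogonal to any non-zero element of $N$. As
$q(z_i,\ell)>0$ for all $i$, the class $c\alpha+\ell$ is K\"ahler on
$X_{I_0}$ for $\alpha\in F_{I_0}^\circ$ and $c\gg0$. Consider
\[
\cP_\ell=\{(P,\omega)\in\cP\mid P\subset V,\ \omega\in V+\ell\}.
\]
This manifold is connected, being the product of an interval and an
orbit of the identity component of $SO(V)$. By Theorem \ref{torelli}
and the choice of $\ell$, a point of $\cP_\ell$ belongs to $\cK$ unless
$P$ is orthogonal to a non-zero rational vector of $V$. These
exceptions form a countable union of submanifolds of real codimension
two, so $\cK\cap\cP_\ell$ is connected. Its image in $\Teich_N$
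contains $I$ and $I_0$.

\step{2} Put $Z'_I=\bigcup_{\beta\in N}Z_{\beta,I}$. For
$I\in\Teich_F$ this is the union of all rational curves with class in
$N$, by Remark \ref{face}. We prove the theorem for $Z'_I$.

By Proposition \ref{dense}, our component of $\Teich_N$ contains a
point $J$ with a supporting class. Each component of the exceptional
set of the contraction of $X_J$ is covered by contracted rational
curves \cite{K}. So this set equals $Z'_J$, and by Baire's theorem
$Z'_J=\bigcup_{\beta\in A_0}Z_{\beta,J}$ for some finite $A_0\subset N$.

Let $I\in\Teich_F$, and let $A\subset N$ be any finite set containing
$A_0$. Neither $J$ nor $I$ belongs to $\Sigma_A$ (Proposition
\ref{moser} and Corollary \ref{empty}). Proposition \ref{flow} gives a
real analytic isomorphism $X_J\to X_I$ taking $Z_{\beta,J}$ onto
$Z_{\beta,I}$ for all $\beta\in A$. It follows that
$\bigcup_{\beta\in A}Z_{\beta,I}=\bigcup_{\beta\in A_0}Z_{\beta,I}$.
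Since $A$ is arbitrary, this compact analytic set is $Z'_I$. Thus all
pairs $(X_I,Z'_I)$, $I\in\Teich_F$, are real analytically isomorphic to
$(X_J,Z'_J)$.

\step{3} Finally, $Z'_I=Z_I$ by the usual bend-and-break argument. The
inclusion $Z_I\subset Z'_I$ is clear. The rational curves with class in
$N$ form countably many maximal irreducible families. Each family,
together with its degenerations, sweeps out an irreducible subvariety
of $Z'_I$, which we call its locus. Let $W$ be an irreducible component
of $Z'_I$. Choose $x\in W$ lying on no locus other than $W$, and a
rational curve $C\ni x$ with class in $N$ and of least volume.

Any of our families which contains $C$ has locus $W$. Its members
through $x$ cannot break, since the piece through $x$ would have class
in $N$ (Remark \ref{face}) and smaller volume. The broken members
therefore sweep out a proper analytic subset of $W$. A maximal family
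of rational curves whose members through a general point of its locus
do not break has dimension $2n-2$
(\cite[proof of Theorem 4.4, and Corollary 4.6]{AV1}; the lower bound
is due to Ran \cite{R}). Hence $C$ and its general deformations are
minimal, and $W\subset Z_I$.\epf

\begin{remark}
The hypothesis $\dim F\geq3$ enters only in Section \ref{s-orbits}.
Without it, the points of $\Sigma_A\cap\Teich_F$ are still
non-projective and isolated in $\Sigma_A$. So for faces of dimension
one or two, the conclusion of Theorem \ref{main} holds outside a
countable set of non-projective complex structures.
\end{remark}

\begin{remark}
The argument does not produce contractions of non-projective manifolds;
for these see \cite{AV3,BL,HX}. Nor does it address the variants for
Barlet spaces and contraction fibers \cite[Theorems 1.9 and 1.10]{AV3},
which are obtained there by a separate argument from Thom-Mather theory.
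\end{remark}

\end{document}
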